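\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$ for an arbitrary poset $P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For posets $P$ and $Q$, the poset Ramsey number $R(P,Q)$ is the smallest $N$ such that every blue/red coloring of the $N$-dimensional Boolean lattice $Q_N$ has a blue induced copy of $P$ or a red induced copy of $Q$. Axenovich and Winter proved that $R(\cN,Q_n)=n+\Theta(n/\log n)$ for the N-shaped poset $\cN$. They left open whether some fixed poset $P$ satisfies $R(P,Q_n)\ge(1+\epsilon)n$ for a constant $\epsilon>0$ and all large $n$.

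We show that there is no such poset: every fixed $P$ satisfies
\[R(P,Q_n)\le n+O\Big(\frac{n\log\log n}{\log n}\Big).\]
Unless $P$ is a union of mutually incomparable chains, the second term is optimal up to the factor $\log\log n$. The proof rests on an upper bound for the number of long chains in a family of sets with no induced copy of $P$. We also find the sharp constant for the N-shaped poset, namely $R(\cN,Q_n)=n+(1+o(1))n/\log_2 n$.
\end{abstract}

\section{Introduction}

The \textit{Boolean lattice} $\QQ(\cZ)$ on a finite ground set $\cZ$ is the family of all subsets of $\cZ$, ordered by inclusion. We write $Q_n$ for it when $|\cZ|=n$. A \textit{copy} of a poset $P$ in a family of sets $\cF$ is a collection of sets $F_u\in\cF$, $u\in P$, such that $F_u\subseteq F_v$ holds exactly when $u\le v$. Thus all copies are induced. A family with no copy of $P$ is \textit{$P$-free}. The \textit{height} $h(P)$ is the number of vertices in a longest chain of $P$. Throughout, $\log$ is the logarithm to base $2$.

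Three small posets have a special role. The poset $\cV$ consists of two incomparable vertices and a third vertex below both, and $\Lambda$ is its dual. The poset $\cN$ has four vertices $a,b,c,d$, and its only strict relations are $a<c$, $b<c$ and $b<d$. A poset is \textit{non-trivial} if it contains a copy of $\cV$ or of $\Lambda$, and \textit{trivial} otherwise.

Axenovich and Walzer \cite{AW} defined the \textit{poset Ramsey number}
\begin{multline*}
R(P,Q)=\min\{N:\text{ each blue/red coloring of the vertices of $Q_N$ has}\\ \text{a blue copy of $P$ or a red copy of $Q$}\}.
\end{multline*}
In the diagonal case, $R(Q_n,Q_n)$ is at most $n^2-(1-o(1))n\log n$ by Axenovich and Winter \cite{Diag}. Gajdzica, Hodor and Micek \cite{GHM} recently showed that it is $\Omega((n/\log n)^{3/2})$, improving on the linear bound of Ivan and Wessels \cite{IW}.

Our subject is the off-diagonal number $R(P,Q_n)$, where $P$ is fixed and $n$ is large. The general estimates are as follows, where $\dim_2(P)$ is the least $d$ such that $Q_d$ contains a copy of $P$.

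\begin{proposition}[Axenovich--Walzer \cite{AW}]
Every poset $P$ satisfies
\[n+h(P)-1\le R(P,Q_n)\le h(P)n+\dim_2(P).\]
\end{proposition}

For $P=Q_m$ the coefficient of $n$ in the upper bound was lowered by Lu and Thompson \cite{LT} and, for large $m$, by Axenovich and Winter \cite{Diag}. For every $m\ge3$ these coefficients are larger than $1$. An upper bound $n+O(n/\log n)$ was proved for $Q_2$ by Gr\'osz, Methuku and Tompkins \cite{GMT}, and for complete multipartite posets and subdivided diamonds by Winter \cite{QnK,QnA}. See \cite{Thesis} for an overview. The results closest to ours are the following.

\begin{theorem}[Axenovich--Winter \cite{QnV,QnN}]\label{thm:known}
If $P$ is trivial, then $R(P,Q_n)=n+O(1)$. If $P$ is non-trivial and $n$ is large, then $R(P,Q_n)\ge n+\frac{n}{15\log n}$. Moreover,
\[R(\cN,Q_n)\le n+(1+o(1))\frac{n}{\log n}.\]
\end{theorem}

It was left open in \cite{QnN} whether $R(P,Q_n)$ can be as large as $(1+\epsilon)n$ for a fixed $P$ and a fixed $\epsilon>0$. Our main theorem shows that it cannot.

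\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $P$ be a non-empty poset of height $h$, and let $n\ge4$ satisfy $Ch\log(|P|\log n)\le\log n$. Then
\[R(P,Q_n)\le n+Ch\,\frac{n\log(|P|\log n)}{\log n}.\]
In particular, $R(P,Q_n)\le n+O(n\log\log n/\log n)$ for every fixed poset $P$.
\end{theorem}

The poset may also grow with $n$. For instance, $R(Q_m,Q_n)=(1+o(1))n$ whenever $m=o(\sqrt{\log n})$. Our second theorem replaces the constant $1/15$ in Theorem~\ref{thm:known} by the best possible one.

\begin{theorem}\label{thm:lower}
Every non-trivial poset $P$ satisfies $R(P,Q_n)\ge n+(1-o(1))\frac{n}{\log n}$. Consequently, for $P\in\{\cV,\Lambda,\cN\}$,
\[R(P,Q_n)=n+(1+o(1))\frac{n}{\log n}.\]
\end{theorem}

Together the two theorems determine $R(P,Q_n)-n$ up to a factor $O(\log\log n)$ for every fixed non-trivial poset. We have not been able to remove this factor in general.

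The starting point for Theorem~\ref{thm:main} is the observation from \cite{GMT} that a coloring without a red $Q_n$ has very many blue chains. The new ingredient is that a $P$-free family has few chains. The number of nested sequences $A_0\subseteq\dots\subseteq A_L$ in the whole of $Q_N$ is $(L+2)^N$. Forbidding a poset reduces the base to a power of $\log L$.

\begin{theorem}\label{thm:count}
Let $P$ be a poset with $m\ge 1$ vertices and height $h$. Let $L\ge\max\{m,256\}$ and $N\ge L^{16h}$. If $\cF\subseteq\QQ([N])$ is $P$-free, then the number of sequences $A_0\subseteq A_1\subseteq\dots\subseteq A_L$ of members of $\cF$ is at most
\[\big(2^{15}m^5\log^2L\big)^N.\]
\end{theorem}

Section~\ref{sec:tools} collects notation and standard tools. Section~\ref{sec:traps} develops traps, the main device of the paper. Theorems~\ref{thm:count} and~\ref{thm:main} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

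\section{Main definitions and tools}\label{sec:tools}

We use two known facts about copies of $Q_n$. Here $[N]=\{1,\dots,N\}$.

\begin{lemma}[Axenovich--Walzer \cite{AW}]\label{lem:embed}
For every copy of $Q_n$ in $\QQ([N])$ there are an $n$-element set $\cX\subseteq[N]$ and an inclusion-preserving map $\psi$ from $\QQ(\cX)$ onto this copy such that $\psi(X)\cap\cX=X$ for all $X\subseteq\cX$.
\end{lemma}

\begin{lemma}[Gr\'osz--Methuku--Tompkins \cite{GMT}; stated in this form in \cite{QnV}]\label{lem:chain}
Suppose that a blue/red coloring of $\QQ([n+k])$ has no red copy of $Q_n$, and let $\cY\subseteq[n+k]$ have size $k$. Then for each ordering $y_1,\dots,y_k$ of $\cY$ there is a blue chain $Z_0\subset\dots\subset Z_k$ with $Z_i\cap\cY=\{y_1,\dots,y_i\}$ for all $i$.
\end{lemma}

A \textit{step} of a family $\cF$ is a pair $(A,B)$ of members of $\cF$ with $A\subseteq B$. A \textit{sequence} in $\cF$ is a tuple $a=(A_0,\dots,A_L)$ in which any two consecutive terms form a step. The terms of a second sequence $a^*$ are denoted by $A_0^*,\dots,A_L^*$.

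All random variables below take finitely many values. We write $H$ for Shannon entropy and use the chain rule and subadditivity without comment. Put
\[\varphi(z)=z\log(e/z),\qquad \varphi(0)=0.\]
This function is concave and increasing on $[0,1]$, and an indicator variable with mean $z$ has entropy at most $\varphi(z)$. We need two further facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If the means of $r$ indicator variables have average at most $z\le1$, then their entropies sum to at most $r\varphi(z)$.
\item\label{E2} For all $z\ge0$ and $c>0$ we have $\varphi(z)\le z\log c+2/c$.
\end{enumerate}
The first is Jensen's inequality. The second holds because $\varphi(z)-z\log c=\varphi(cz)/c$ and $\varphi\le\log e$ on $[0,\infty)$.

\section{Traps}\label{sec:traps}

\subsection{A model case}

{\bf Outline of the main idea.} For every step $(A,B)$ we give each element of $B\setminus A$ a \textit{depth}, which depends only on the step and takes boundedly many values. A sequence then gives a depth to each element of $A_L\setminus A_0$. At a cost exponential in $N$ we may assume that all sequences give the same depths. If many sequences remain, then some elements enter early in one of them and late in another. This forces their depth to be larger at the early step, a contradiction.

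This is a labelling argument in the style of Erd\H{o}s and Szekeres \cite{ES}. It is easiest to see for the \textit{ladder} $C_2\times C_r$, the product of chains on $2$ and $r$ vertices. The following proposition is not needed later.

\begin{proposition}\label{prop:ladder}
For fixed $r\ge2$ we have $R(C_2\times C_r,Q_n)=n+\Theta(n/\log n)$.
\end{proposition}

\begin{proof}
The lower bound is given by Theorem~\ref{thm:known}. Let $\cF\subseteq\QQ([N])$ be $(C_2\times C_r)$-free. The depth of $x\in B\setminus A$ in a step $(A,B)$ is the largest $j$ for which there are steps $(A,B)=(A^1,B^1),\dots,(A^j,B^j)$ with $x\in B^1\setminus A^j$ and
\[A^i\subseteq A^{i+1},\qquad B^i\subseteq B^{i+1},\qquad |B^i|\le|A^{i+1}|\qquad\text{for all }i<j.\]
These $2j$ sets form a copy of $C_2\times C_j$, so $1\le j\le r-1$.

For a strictly increasing sequence, record $A_0$, $A_L$, the sizes of all terms, and the depth of each $x\in A_L\setminus A_0$ in the step at which it enters. There are at most $2^{N+1}(r+1)^N$ records. Suppose that $a\ne a^*$ have the same record. Choose $s\le t$ with $A_s\not\subseteq A^*_t$ and $t-s$ as large as possible, and take $x\in A_s\setminus A_t^*$. Then $s\ge1$ and $t<L$. By maximality, $A_{s-1}\subseteq A_t^*$ and $A_s\subseteq A^*_{t+1}$. Since also $|A_s|\le|A_t^*|$, the depth of $x$ in $(A_{s-1},A_s)$ exceeds its depth in $(A^*_t,A^*_{t+1})$. This is a contradiction, so the record determines the sequence.

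By Lemma~\ref{lem:chain}, a coloring of $Q_{n+k}$ with no blue ladder and no red $Q_n$ therefore satisfies $k!\le2^{n+k+1}(r+1)^{n+k}$. Hence $k=O(n/\log n)$.
\end{proof}

In a ladder, one element $x$ separates the two rails. A general poset needs many separating elements at once, so we define depth through a game instead.

\subsection{Definition and an example}

Until the end of the proof of Theorem~\ref{thm:count}, we fix $P,m,h,L,N$ and $\cF$ as in that theorem. Set
\[K=3m\log L,\quad M=2m^2K^2,\quad \rho=L^{-7},\quad \tau=NL^{-6},\quad \beta_d=mKL^{13d}.\]
The assumptions on $L$ and $N$ give
\begin{equation}\label{eq:param}
\tau\ge1,\qquad \beta_h\le N,\qquad \frac{N\beta_d}{\rho\,\beta_{d+1}}=\tau,\qquad \varphi(\rho)\le\frac{1}{3L^{6}}.
\end{equation}

The \textit{level} of $u\in P$ is the largest length $j$ of a chain $u<v_1<\dots<v_j$ in $P$. Levels lie in $\{0,\dots,h-1\}$, and $u<v$ implies that $u$ has a larger level than $v$. Let $P_d$ be the set of vertices of level at least $d$, so that $P_0=P$ and $P_h=\varnothing$.

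A \textit{pattern} on a step $(A,B)$ is a family $D=(D_u)_{u\in P}$ of subsets of $B\setminus A$. We write $\|D\|=\sum_u|D_u|$ and $D_{\ge u}=(D_v)_{v\ge u}$. Unions of patterns are taken componentwise.

\begin{definition}
Let $D$ be a random pattern on $(A,B)$ and let $0\le d\le h$. A \textit{$d$-reply} to $D$ is a family $(F_u)_{u\in P_d}$ in which each $F_u$ is a function of $D_{\ge u}$ and, with probability $1$,
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $F_u\in\cF$, $F_u\subseteq B$, and $F_u\cap D_v=\varnothing$ for all $v\in P$ with $v\ge u$;
\item\label{R2} $F_u\subseteq F_v$ whenever $u\le v$ in $P_d$.
\end{enumerate}
Let $S$ be a random subset of $B\setminus A$, defined on the same probability space as $D$. The \textit{score} of the reply is the number of $x\in S$ that lie in $F_u$ for all $u\in P_d$. The pair $(D,S)$ is a \textit{$(d,\beta)$-trap} on $(A,B)$, where $\beta\ge0$, if every $d$-reply to $D$ has expected score at most $\beta$.
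\end{definition}

One may picture a player at each vertex of $P_d$. The player at $u$ sees only the sets $D_v$ with $v\ge u$ and must avoid them. The players try to keep as much of $S$ as they can. A trap shows that they must fail, and it is most useful when $D$ is much smaller than $S$.

The following example is the only place where we use that $\cF$ is $P$-free.

\begin{lemma}\label{lem:base}
Let $(A,B)$ be a step. Put each $x\in B\setminus A$ into each set $D_u$ with probability $1/K$, all choices being independent. Then $(D,B\setminus A)$ is a $(0,\beta_0)$-trap.
\end{lemma}

\begin{proof}
Consider a $0$-reply. For $v\in P$, let $U_v$ be the set of all $x\in B\setminus A$ that lie in $F_u$ for every $u\not\le v$. None of these sets $F_u$ depends on $D_v$, so $U_v$ is independent of $D_v$.

Suppose that $U_v\cap D_v\ne\varnothing$ for all $v$. If $u\not\le v$, then an element of $U_v\cap D_v$ lies in $F_u\setminus F_v$. Together with \ref{R2}, this shows that the sets $F_u$ form a copy of $P$, which is impossible. So with probability $1$ some $v$ has $U_v\cap D_v=\varnothing$. The score is at most $|U_v|$ for every $v$. Hence the expected score is at most
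\[\sum_{v\in P}\EE\Big[|U_v|\,(1-1/K)^{|U_v|}\Big]\le mK=\beta_0.\qedhere\]
\end{proof}

\subsection{General properties of traps}

\begin{lemma}\label{lem:basic}
The following hold for traps on a fixed step.
\begin{enumerate}[label=(\roman*)]
\item If $(D,S)$ is a $(d,\beta)$-trap and $S'\subseteq S$, then $(D,S')$ is a $(d,\beta)$-trap. Every pair $(D,\varnothing)$ is a $(d,0)$-trap.
\item If $(D,S)$ is a $(d,\beta)$-trap and $(D',S')$ is a $(d,\beta')$-trap independent of it, then $(D\cup D',S\cup S')$ is a $(d,\beta+\beta')$-trap.
\item If $(D,S)$ is an $(h,\beta)$-trap, then $\EE|S|\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Part (iii) holds because the empty family is an $h$-reply with score $|S|$. For (ii), take a $d$-reply to $D\cup D'$. Once the value of $(D',S')$ is fixed, it becomes a $d$-reply to $D$. So its expected score on $S$ is at most $\beta$. By symmetry, its expected score on $S'$ is at most $\beta'$.
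\end{proof}

We now define depth. Informally, an element has depth $d$ if a small pattern traps it against $d$-replies, but no small pattern traps it against $(d+1)$-replies.

\begin{lemma}\label{lem:depth}
For every step $(A,B)$ there are a function $\delta\colon B\setminus A\to\{0,\dots,h-1\}$ and a random pair $(D,E)$, consisting of a pattern $D$ and a set $E\subseteq B\setminus A$, such that the following hold for $0\le d\le h-1$.
\begin{enumerate}[label=(\alph*)]
\item $\EE\big[\|D\|+|E|\big]\le3m|B\setminus A|/K$.
\item The pair $(D,\delta^{-1}(d)\setminus E)$ is a $(d,\beta_d)$-trap.
\item Every $(d+1,\beta)$-trap $(D',S')$ on $(A,B)$ with $S'\subseteq\delta^{-1}(d)$ satisfies
\[\EE|S'|\le K^2\,\EE\|D'\|+K\Big(\frac{N\beta}{\beta_{d+1}}+1\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(D^0,S^0)$ be the trap from Lemma~\ref{lem:base}. For $1\le d\le h-1$, define the \textit{value} of a $(d,\beta)$-trap $(D',S')$ as
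\[\EE|S'|-K\,\EE\|D'\|-N\beta/\beta_d.\]
Values are at most $N$, and the trap in which all sets are empty and $\beta=0$ has value $0$. Choose a trap $(D^d,S^d)$ whose value is non-negative and within $1$ of the supremum. Since its value is non-negative, it is a $(d,\beta_d)$-trap and $\EE\|D^d\|\le|B\setminus A|/K$. Take these $h$ traps to be independent.

For $0\le d\le h-1$, let
\[T^d=\{x\in B\setminus A:\PP(x\in S^d)\ge1-1/K\}.\]
Note that $T^0=S^0=B\setminus A$. Let $\delta(x)$ be the largest $d$ with $x\in T^d$, and put
\[D=\bigcup_{d=0}^{h-1}D^d,\qquad E=\bigcup_{d=1}^{h-1}(T^d\setminus S^d).\]
The expectation in (a) is at most $(m+2(h-1))|B\setminus A|/K$, which proves (a). By Lemma~\ref{lem:basic}, the pair $(D,S^d)$ is a $(d,\beta_d)$-trap. Since $\delta^{-1}(d)\setminus E\subseteq S^d$, part (b) follows.

For $d=h-1$, part (c) follows from Lemma~\ref{lem:basic}(iii) and $\beta_h\le N$. Let $d<h-1$, and take $(D',S')$ independent of $(D^{d+1},S^{d+1})$. By Lemma~\ref{lem:basic}(ii), their union is a trap. Its value exceeds that of $(D^{d+1},S^{d+1})$ by at most $1$, so
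\[\EE|S'\setminus S^{d+1}|\le K\,\EE\|D'\|+N\beta/\beta_{d+1}+1.\]
No element of $\delta^{-1}(d)$ lies in $T^{d+1}$. By independence, the left-hand side is therefore at least $\EE|S'|/K$. This proves (c).
\end{proof}

For each step we fix one such function $\delta$ and one such distribution of $(D,E)$. A sequence $a$ then has a depth function on $A_L\setminus A_0$, which agrees on $A_t\setminus A_{t-1}$ with the function of the step $(A_{t-1},A_t)$. The \textit{type} of $a$ consists of $A_0$, $A_L$ and this depth function. There are at most $(h+2)^N$ types.

\subsection{Moving a trap to an earlier step}\label{sec:move}

Fix $t\in[L]$ and $B\in\cF$. A \textit{bundle} is a non-empty set $\cC$ of sequences that have the same type and satisfy $A_t=B$. We write $\delta$ for their common depth function. For $0\le s\le t-1$, the bundle is \textit{$s$-separated} if
\[A_s^*\subseteq A_{t-1}\qquad\text{for all }a,a^*\in\cC.\]
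Every bundle is $0$-separated, and non-empty subsets of $s$-separated bundles are $s$-separated.

With a bundle $\cC$ we associate the following \textit{experiment}. Choose $a\in\cC$ uniformly at random and put $G=B\setminus A_{t-1}$. Given $a$, draw $(D,E)$ from the distribution fixed for the step $(A_{t-1},B)$. For $x\in[N]$, let
\[p_x=\PP(x\in G),\qquad \pi_x=\PP(x\in G\mid D,E),\qquad q_x=\PP(\pi_x\ge\rho).\]
Here $\pi_x$ is a random variable with mean $p_x$. Roughly, $q_x$ is the probability that $x$ is still a candidate for $G$ after $(D,E)$ has been seen.

The next lemma says that an earlier step cannot contain many more candidates than actual elements of $G$. Its proof uses conditional resampling, in the spirit of dependent random choice \cite{FS}.

\begin{lemma}\label{lem:move}
Let $\cC$ be an $s$-separated bundle, where $s\le t-2$, and let $a^*\in\cC$. Put $X=A^*_{s+1}\setminus A_s^*$ and $\eta=\sum_{x\in X}p_x$. Then
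\[\sum_{x\in X}q_x\le M(\eta+\tau).\]
\end{lemma}

\begin{proof}
Write $A^*=A_s^*$ and $B^*=A^*_{s+1}$, so that $B^*\subseteq B$. Fix $d\in\{0,\dots,h-1\}$. We construct a trap against $(d+1)$-replies on the step $(A^*,B^*)$ by making the moves of the players of level $d$ ourselves.

For each $u\in P$ of level $d$ and each possible value $z$ of $D_{\ge u}$, draw a set $\omega_u(z)$ from the conditional distribution of $A_{t-1}$ given $D_{\ge u}=z$. Let $\omega$ be the table of all these sets, drawn independently of $(a,D,E)$. Put
\[F_u=\omega_u(D_{\ge u}).\]
The pairs $(F_u,D_{\ge u})$ and $(A_{t-1},D_{\ge u})$ have the same distribution. Hence $F_u$ satisfies \ref{R1}, and $\PP(x\notin F_u)=p_x$ for every $x\in B$. Since $\cC$ is $s$-separated, we also have $A^*\subseteq F_u$ and $G\cap B^*\subseteq X$.

Define a random pattern $D^*$ on $(A^*,B^*)$ by
\[D_u^*=\begin{cases}B^*\setminus F_u,&\text{if $u$ has level $d$,}\\ D_u\cap B^*,&\text{otherwise.}\end{cases}\]
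In both cases $D_u\cap B^*\subseteq D_u^*\subseteq X$ and $\EE|D_u^*|\le\eta$. Let $S^*$ be the set of all $x\in X$ such that $\delta(x)=d$, $\pi_x\ge\rho$, $x\notin E$, and $x\in F_u$ for every $u$ of level $d$.

\medskip
\noindent\textbf{Claim.} The pair $(D^*,S^*)$ is a $(d+1,\beta_d/\rho)$-trap on $(A^*,B^*)$.

\noindent\textit{Proof of Claim.} Let $(F_u)_{u\in P_{d+1}}$ be a $(d+1)$-reply to $D^*$. Together with the sets defined above, we now have a set $F_u$ for each $u\in P_d$. Condition on any values of $a$ and $\omega$ of positive probability. We check that $(F_u)_{u\in P_d}$ is then a $d$-reply to $D$ on the step $(A_{t-1},B)$. The sets of level $d$ satisfy \ref{R1}, and distinct vertices of level $d$ are incomparable. It remains to consider $u\in P_{d+1}$.
\begin{itemize}
\item For $v\ge u$, the set $D_v^*$ is a function of $D_{\ge v}$. Thus $F_u$ is a function of $D_{\ge u}$.
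\item The set $F_u\in\cF$ lies in $B^*\subseteq B$ and avoids $D_v^*\supseteq D_v\cap B^*$ for all $v\ge u$. This gives \ref{R1}.
\item If $v>u$ has level $d$, then $F_u\subseteq B^*\setminus D_v^*\subseteq F_v$. The other instances of \ref{R2} hold by the choice of the reply.
\end{itemize}

Let $U$ be the set of all $x\in\delta^{-1}(d)\setminus E$ that lie in $F_u$ for every $u\in P_d$. Applying Lemma~\ref{lem:depth}(b) to $(A_{t-1},B)$ and averaging over $a$ and $\omega$, we obtain $\EE|U\cap G|\le\beta_d$. The set $U$ is determined by $(D,E,\omega)$, and $\PP(x\in G\mid D,E,\omega)=\pi_x$. Therefore
\[\EE\sum_{x\in U}\pi_x=\EE|U\cap G|\le\beta_d.\]
Each element counted in the score of the reply to $D^*$ lies in $U$ and has $\pi_x\ge\rho$. So the expected score is at most $\beta_d/\rho$, and the claim follows.

\medskip
Since $a^*\in\cC$, all elements of $S^*$ have depth $d$ in the step $(A^*,B^*)$. Lemma~\ref{lem:depth}(c) and \eqref{eq:param} give
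\[\EE|S^*|\le mK^2\eta+K(\tau+1)\le mK^2\eta+2K\tau.\]
On the other hand, $E\subseteq G$, so $\PP(x\in E)\le p_x$. By the union bound, each $x\in X$ of depth $d$ satisfies $\PP(x\in S^*)\ge q_x-(m+1)p_x$. Summing over the $h\le m$ values of $d$, we conclude that
\[\sum_{x\in X}q_x\le(m+1+m^2K^2)\eta+2mK\tau\le M(\eta+\tau).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{thm:count} and \ref{thm:main}}\label{sec:upper}

We first bound the entropy of a single step, in the notation of Section~\ref{sec:move}. Put $\lambda=\log(24M)$. For a bundle $\cC$, let $G_\cC$ be the set of elements that lie in $G$ for every $a\in\cC$.

\begin{lemma}\label{lem:entropy}
In the experiment of an $s$-separated bundle $\cC$,
\[H(G\mid D,E)\le\lambda\,\EE|G\setminus G_\cC|+(t-1-s)N\varphi(L^{-3}).\]
\end{lemma}

\begin{proof}
We use induction on $|\cC|+t-s$. If $s=t-1$, then all sequences of $\cC$ have the same term $A_{t-1}$, and $G$ is constant. So let $s\le t-2$.

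For any function $\xi$ of the sequence $a$,
\begin{equation}\label{eq:split}
H(G\mid D,E)\le H(\xi\mid D,E)+H(G\mid D,E,\xi).
\end{equation}
Conditioning on a value of $\xi$ gives the experiment of the corresponding subset of $\cC$, so the last term can be bounded by induction. For $a^*\in\cC$, let $\eta(a^*)$ be the number $\eta$ from Lemma~\ref{lem:move}. Since $p_x=0$ for $x\in A_s^*$, we have $\eta(a^*)=\sum_{x\in A^*_{s+1}}p_x$.

\medskip
\noindent\textbf{Case 1.} Some $a^*\in\cC$ has $\eta(a^*)\ge\tau$.

We find one element whose membership in $G$ is cheap to reveal. With $X$ as in Lemma~\ref{lem:move},
\[\sum_{x\in X}\big(q_x+ML^{-6}\big)\le M\big(\eta(a^*)+2\tau\big)\le3M\sum_{x\in X}p_x.\]
Hence some $x\in X$ satisfies $q_x+ML^{-6}\le3Mp_x$. For this element, $q_x\le3Mp_x$ and, by \eqref{eq:param}, $p_x\ge\varphi(\rho)>0$. Moreover $p_x<1$, because $x\in A^*_{s+1}\subseteq A^*_{t-1}$.

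Let $\xi$ be the indicator of $x\in G$. We use $\varphi(\pi_x)\le\varphi(\rho)$ when $\pi_x<\rho$, and \ref{E2} with $c=3M$ otherwise. This yields
\[H(\xi\mid D,E)\le\EE\,\varphi(\pi_x)\le\varphi(\rho)+p_x\log(3M)+\frac{2q_x}{3M}\le\lambda p_x.\]
The two values of $\xi$ split $\cC$ into two smaller $s$-separated bundles $\cC_0$ and $\cC_1$. We have $G_{\cC_0}\supseteq G_\cC$ and $G_{\cC_1}\supseteq G_\cC\cup\{x\}$, where $x\notin G_\cC$. By induction,
\[H(G\mid D,E,\xi)\le\lambda\big(\EE|G\setminus G_\cC|-p_x\big)+(t-1-s)N\varphi(L^{-3}),\]
and \eqref{eq:split} gives the required bound.

\medskip
\noindent\textbf{Case 2.} Every $a^*\in\cC$ has $\eta(a^*)<\tau$.

We show that it is cheap to make the bundle $(s+1)$-separated. Let $\alpha_x=\PP(x\in A_{s+1})$. Averaging over $a^*$ gives $\sum_x\alpha_xp_x<\tau$. By the Cauchy--Schwarz inequality,
\[\frac1N\sum_{x\in[N]}\min\{\alpha_x,p_x\}\le\Big(\frac1N\sum_{x\in[N]}\alpha_xp_x\Big)^{1/2}\le L^{-3}.\]
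Let $\xi_x$ be the indicator of $x\in A_{s+1}$ if $\alpha_x\le p_x$, and the indicator of $x\in G$ otherwise. Put $\xi=(\xi_x)_{x\in[N]}$. By \ref{E1}, $H(\xi)\le N\varphi(L^{-3})$.

Suppose that $a,a^*\in\cC$ and $x\in A^*_{s+1}\setminus A_{t-1}$. Then the event $x\in A_{s+1}$ holds for $a^*$ but not for $a$, and the event $x\in G$ holds for $a$ but not for $a^*$. So $\xi_x$ takes different values at $a$ and $a^*$. It follows that the sequences with a given value of $\xi$ form an $(s+1)$-separated bundle. By induction,
\[H(G\mid D,E,\xi)\le\lambda\,\EE|G\setminus G_\cC|+(t-2-s)N\varphi(L^{-3}),\]
and again \eqref{eq:split} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\mathcal T$ be the set of all sequences of one type that occurs, and choose $a\in\mathcal T$ uniformly at random. For $t\in[L]$, put $G_t=A_t\setminus A_{t-1}$ and draw $(D^{(t)},E^{(t)})$ from the distribution fixed for the step $(A_{t-1},A_t)$. The type determines $A_L$, so
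\[\log|\mathcal T|\le\sum_{t=1}^LH(G_t\mid A_t)\le\sum_{t=1}^LH(G_t\mid A_t,D^{(t)},E^{(t)})+\sum_{t=1}^LH(D^{(t)},E^{(t)}).\]

The sequences of $\mathcal T$ with a given term $A_t$ form a $0$-separated bundle. By Lemma~\ref{lem:entropy}, the first sum on the right is at most
\[\lambda\sum_{t=1}^L\EE|G_t|+\frac{L^2}{2}N\varphi(L^{-3})\le(\lambda+1)N.\]
The pairs $(D^{(t)},E^{(t)})$ are described by $(m+1)LN$ indicator variables in total. By Lemma~\ref{lem:depth}(a), their means add up to at most $3mN/K=N/\log L$. By \ref{E1},
\begin{equation}\label{eq:side}
\sum_{t=1}^LH(D^{(t)},E^{(t)})\le\frac{N}{\log L}\,\log\big(e(m+1)L\log L\big)\le3N.
\end{equation}
Thus $|\mathcal T|\le2^{(\lambda+4)N}$, where $2^\lambda=432\,m^4\log^2L$. There are at most $(h+2)^N\le(3m)^N$ types, and $3\cdot16\cdot432<2^{15}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $C=3000$. Let $m=|P|$ and $\mu=\log(m\log n)\ge1$, and put
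\[k=\Big\lfloor\frac{Ch\mu n}{\log n}\Big\rfloor,\qquad N=n+k,\qquad L=\big\lfloor n^{1/(16h)}\big\rfloor,\qquad r=\lfloor k/L\rfloor.\]
The assumption $Ch\mu\le\log n$ implies that
\[\max\{m,256\}\le L\le k\le n\qquad\text{and}\qquad\log(L/e)\ge\frac{\log n}{32h}.\]
Also $N\ge L^{16h}$ and $rL\ge(k+1)/2$.

Suppose that some coloring of $\QQ([N])$ has neither a blue copy of $P$ nor a red copy of $Q_n$. Fix a $k$-element set $\cY\subseteq[N]$. For each ordering of $\cY$, take the blue chain given by Lemma~\ref{lem:chain} and keep the terms $Z_0,Z_r,Z_{2r},\dots,Z_{Lr}$. By looking at the intersections with $\cY$, we see that this gives at least
\[\frac{(rL)!}{(r!)^L}\ge(L/e)^{rL}\]
distinct blue sequences. The blue family is $P$-free, so Theorem~\ref{thm:count} yields
\[\frac{C\mu n}{64}\le rL\log(L/e)\le N\log\big(2^{15}m^5\log^2L\big)\le2n(15+5\mu)\le40\mu n.\]
This is false for $C=3000$. Hence $R(P,Q_n)\le n+k$.
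\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We follow the approach of Axenovich and Winter \cite{QnV}. For each $k$-element set $\cY$ one colors blue a tree indexed by the ordered subsets of $\cY$, which they call a shrub. Our shrubs are essentially the ones constructed there. The improvement comes from making all of them mutually incomparable at the cost of only $o(n)$ ground elements.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The second statement follows from the first and Theorem~\ref{thm:known}, since $\cN$ contains both $\cV$ and $\Lambda$. Taking complements shows that $R(\cV,Q_n)=R(\Lambda,Q_n)$. So it suffices to prove the lower bound for $\Lambda$.

Fix $0<\epsilon<1$ and let $n$ be large. Put
\[k=\Big\lfloor\frac{(1-\epsilon)n}{\log n}\Big\rfloor,\qquad N=n+k,\qquad g=\big\lceil65k\ln(eN/k)\big\rceil.\]
Let $w$ be the least integer with $\binom{w}{\lfloor w/2\rfloor}\ge k$. Then $w=(1+o(1))\log n$ and $g=o(n)$, so $g+kw\le n$.

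Fix a set $\Gamma\subseteq[N]$ of size $g$. For every $k$-element set $\cY\subseteq[N]$, choose $\Gamma_\cY\subseteq\Gamma$ independently and uniformly at random. If $\cY\ne\cY'$, then $|\Gamma_\cY\setminus\Gamma_{\cY'}|$ is binomial with parameters $g$ and $1/4$. By Hoeffding's inequality, it is at most $g/8$ with probability at most $e^{-g/32}$. We have $\binom Nk^2\le(eN/k)^{2k}<e^{g/32}$ and $g/8\ge2k$. So the sets can be chosen such that
\begin{equation}\label{eq:far}
|\Gamma_\cY\setminus\Gamma_{\cY'}|>2k\qquad\text{whenever }\cY\ne\cY'.
\end{equation}

For each $\cY$, choose pairwise disjoint $w$-element sets $W_1,\dots,W_k$ in $[N]\setminus(\Gamma\cup\cY)$. In each $W_j$, choose distinct subsets $W_j(y)$, $y\in\cY$, of size $\lfloor w/2\rfloor$. For a possibly empty tuple $\sigma=(y_1,\dots,y_i)$ of distinct elements of $\cY$, let
\[Z_\cY(\sigma)=(\Gamma_\cY\setminus\cY)\cup\{y_1,\dots,y_i\}\cup W_1(y_1)\cup\dots\cup W_i(y_i).\]
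Color all sets $Z_\cY(\sigma)$ blue and all other sets red.

\medskip
\noindent\textbf{Claim 1.} There is no blue copy of $\Lambda$.

\noindent\textit{Proof of Claim 1.} Suppose that $Z_\cY(\sigma)\subseteq Z_{\cY'}(\sigma')$. Intersecting with $\Gamma$ gives $\Gamma_\cY\setminus\Gamma_{\cY'}\subseteq\cY\cup\cY'$, so $\cY=\cY'$ by \eqref{eq:far}. Intersecting with the sets $W_j$ then shows that $\sigma$ is an initial segment of $\sigma'$. Hence the blue subsets of any blue set form a chain.

\medskip
\noindent\textbf{Claim 2.} There is no red copy of $Q_n$.

\noindent\textit{Proof of Claim 2.} Suppose that there is one. Take $\cX$ and $\psi$ from Lemma~\ref{lem:embed}, and let $\cY=[N]\setminus\cX$. Let $\sigma$ be a longest tuple all of whose entries lie in $\psi(Z_\cY(\sigma)\cap\cX)$; the empty tuple has this property. The red set $\psi(Z_\cY(\sigma)\cap\cX)$ contains the blue set $Z_\cY(\sigma)$, and the two agree on $\cX$. So the red set contains some $y\in\cY$ that is not an entry of $\sigma$. Since $\psi$ preserves inclusion, the longer tuple $(\sigma,y)$ has the same property, a contradiction.

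\medskip
Thus $R(\Lambda,Q_n)>n+k$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

For every fixed non-trivial poset $P$ we have shown that
\[(1-o(1))\frac{n}{\log n}\le R(P,Q_n)-n\le O\Big(\frac{n\log\log n}{\log n}\Big).\]
The lower bound is attained by $\cV$, $\Lambda$ and $\cN$. By Proposition~\ref{prop:ladder}, it has the right order for all non-trivial subposets of ladders. Whether $R(P,Q_n)=n+O(n/\log n)$ holds for every $P$ is not settled here, even for $P=Q_3$.

The factor $\log\log n$ has a single source. The expected size of a pattern is $O(1/K)$ times the size of its step, but naming one of its elements may take about $\log L$ bits. To obtain \eqref{eq:side} we therefore need $K$ to be of order $\log L$, and Lemma~\ref{lem:entropy} then charges $O(\log K)$ bits for each element of the ground set. Suppose that the bound in Theorem~\ref{thm:count} could be replaced by $c^N$ for all large $L$ and all $N\ge L^{c}$, where $c$ depends only on $P$. The proof of Theorem~\ref{thm:main} would then give $R(P,Q_n)=n+\Theta(n/\log n)$ for all non-trivial $P$. We do not know whether such a bound holds.

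\end{document}
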